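\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Gbb}{{\mathbb{G}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\csm}{c_{\text{\rm SM}}}
\newcommand{\cj}{c_{\text{\rm J}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Con}{Con}

\title[Characteristic classes in positive characteristic]
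{Computing characteristic classes of projective hypersurfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to positive characteristic the formula computing the
Chern-Schwartz-MacPherson class of a projective hypersurface from the
degrees of its polar map. In every characteristic $p$ the formula holds
with a correction by Swan conductors. For hypersurfaces of degree $d\ge3$
in $\Pbb^n$, $n\ge2$, the correction vanishes, and the polar map gives the
whole characteristic cycle, if $p>((d-1)^{n+1}+(-1)^n)/d$. This bound is
attained whenever it is prime, and it is asymptotically sharp for each $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In this article we remove the hypothesis of characteristic~$0$ from a
formula of Aluffi. Let $i:X\hookrightarrow\Pbb^n$ be the hypersurface
defined by a nonzero form $F$ of degree $d$, with arbitrary singularities,
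and let $g_0,\dots,g_n$ be the projective degrees of the polar map of $F$.
Theorem~2.1 of \cite{A03} states that in characteristic~$0$
\begin{equation}\label{main}
i_*\csm(X)=(1+H)^{n+1}-\sum_{j=0}^n g_j\,(-H)^j(1+H)^{n-j}\quad,
\end{equation}
where $\csm$ is the Chern-Schwartz-MacPherson class and $H$ is the
hyperplane class. This is the basis of an algorithm for the Euler
characteristic of a projective scheme.

In characteristic $p>0$ the left-hand side is defined by Saito's
characteristic cycle, and its degree is the $\ell$-adic Euler
characteristic of $X$. Set
$$N(n,d)=\frac{(d-1)^{n+1}+(-1)^n}{d}\quad.$$
We prove the following, for $n\ge2$ and $d\ge3$.
\begin{itemize}
\item For every $p$, \eqref{main} holds once $g_j$ is replaced by
$g_j+\sigma_j-(d-1)\sigma_{j-1}$. Here $\sigma_j$ is the Swan conductor of
a general pencil through the section of $X$ by a general $\Pbb^j$
(Theorem~\ref{corrected}). If $p\nmid d$, then \eqref{main} holds as it
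stands if and only if $\sigma_n=0$ (Proposition~\ref{positive}).
\item Formula \eqref{main} holds if $p>N(n,d)$. It also holds if $p\nmid d$
and $p>(d-1)^n-g_n$, a condition that can be read from the output of the
algorithm (Theorem~\ref{tame}).
\item If $p>N(n,d)$, the characteristic cycle of $X$ is cut out on the
graph of the polar map by the incidence variety (Theorem~\ref{cycle}).
\item Formula \eqref{main} can fail if $p=N(n,d)$, and it can fail for
every prime $p\le(1-\epsilon)d^n$ once $d$ is large
(Theorem~\ref{sharp}).
\end{itemize}
Thus the least degree of a counterexample to \eqref{main} in $\Pbb^n$ is
asymptotic to $p^{1/n}$.

\subsection{}
In characteristic~$0$, \eqref{main} comes from the Segre class formula of
\cite{A99}, and it is equivalent to the formulas of Dimca--Papadima and
Huh for polar degrees (\cite{DP}, \cite{Huh}; see \cite{A13}). It was
lifted to characteristic cycles by Parusi\'nski and Pragacz \cite{PP}, and
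extended to arbitrary subschemes in \cite{A19}, \cite{A26}.

The results in characteristic $p$ that we know concern isolated
singularities. Deligne's Milnor formula \cite{De} identifies the local
error with a Swan conductor. Nguyen \cite{Ng} showed that this error
vanishes for a plane curve singularity if $p$ exceeds its intersection
number with a general polar. Bignalet-Cazalet \cite{BC} expressed $g_n$ by
algebraic Milnor numbers when the base locus is finite, and showed that
$g_n$ may change when $F$ is replaced by its reduction. By
Theorem~\ref{tame} this cannot happen for $p>N(n,d)$.

Our main tools are Deligne's formula and the theory of Beilinson and Saito
(\cite{Be}, \cite{Sa}). General pencils have long been used to study
multiplicities of discriminants; see \cite{AC}, \cite{Er}. Proving
tameness by a suitable choice of $\ell$ is an idea of Serre and Tate
\cite{ST}. The number $N(n,d)$ and the Klein hypersurface play a parallel
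role for automorphisms of prime order in \cite{GL}.

\subsection{}
The corrected formula is proved in \S\ref{csm}, by way of an identity valid
in any nonsingular projective variety. The vanishing of the correction is
treated in \S\ref{vanishing}, the characteristic cycle in \S\ref{cc}, and
sharpness in \S\ref{sharpness}. Examples are collected in
\S\ref{examples}; one of them shows that in small characteristic the
jacobian ideal does not determine the Euler characteristic. We do not
decide which of the primes between $(1-o(1))d^n$ and $N(n,d)$ admit
counterexamples, apart from $N(n,d)$ itself.

\section{Chern-Schwartz-MacPherson classes and Swan conductors}\label{csm}

\subsection{}
The ground field $k$ is algebraically closed of characteristic $p>0$, and
$\ell\ne p$ is a prime. Cohomology has coefficients in $\Qbb_\ell$ unless
we say otherwise. The Euler characteristic $\chi$ is taken with compact
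supports. It is additive, independent of $\ell$, and may be computed with
coefficients in $\Fbb_\ell$.

For a constructible complex $\cK$ on a nonsingular curve, let
$\Phi_t(\cK)$ be its vanishing cycles at $t$, and let $\dimtot=\dim+\Sw$.
For complexes these invariants are alternating sums. On $\Gbb_m$, the
Grothendieck-Ogg-Shafarevich formula reads
\begin{equation}\label{GOS}
\chi(\Gbb_m,\cK)=-\Sw_0\cK-\Sw_\infty\cK
-\sum_{t\in\Gbb_m}\dimtot\Phi_t(\cK)\quad.
\end{equation}
Deligne's formula (\cite{De}, Th\'eor\`eme~2.4) concerns an isolated
critical point of a function on a nonsingular $n$-fold. The vanishing
cycles lie in degree $n-1$, and the total dimension of this group is the
length of the critical scheme at the point.

\subsection{}\label{def}
Let $V$ be a nonsingular projective variety of dimension $n\ge1$, and let
$S\subset V$ be locally closed. Let $CC(S)$ be Saito's characteristic cycle
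of the constant sheaf $\Fbb_\ell$ on $S$, extended by zero. This is an
$n$-dimensional conic cycle in $T^*V$, so it has a Segre class. Saito's
characteristic class is $c(T^*V)\cap s(CC(S))$. We define
$\csm(S)\in A_*V$ by changing the sign of its odd-dimensional components;
in characteristic~$0$ this recipe gives the usual class.

The class is additive in $S$, and $\csm(V)=c(TV)\cap[V]$. By the index
formula (\cite{Sa}, Theorem~7.13), $\int\csm(S)=\chi(S)$. If $D$ is a
general member of a very ample linear system, then after push-forward from
$D$ to $V$
\begin{equation}\label{section}
\csm(S\cap D)=\frac{D}{1+D}\cap\csm(S)\quad.
\end{equation}
Indeed, the projectivized singular support has dimension $n-1$
(\cite{Be}), and passing through a given point with a given conormal line
imposes $n$ conditions on $D$. So a general $D$ is properly transversal to
the singular support. By \cite{Sa}, Theorem~7.6, $CC(S\cap D)$ is then the
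image of $-CC(S)|_D$ under the projection to $T^*D$, which is finite on
this cycle. Hence its Segre class is $-D\cdot s(CC(S))$, and
\eqref{section} follows. (Saito's classes of general hypersurface sections
are also used in \cite{PZZ}.)

\subsection{}
Let $\cL$ be a very ample line bundle on $V$, and let $F$ be a nonzero
section, with zero-scheme $X$ and complement $U=V\smallsetminus X$. The
{\em singularity subscheme\/} $Y$ is the zero-scheme of the first jet
$j^1F$, a section of the bundle of principal parts $\cP^1\cL$. Locally it
is defined by an equation of $X$ and its partials. Let
$\pi:\widetilde V\to V$ be the blow-up along $Y$, with exceptional divisor
$E$, and put
$$\cj(U)=c(TV)\cap\pi_*\frac{[\widetilde V]}{1+X-E}\quad.$$
The theorem of \cite{A99} says that $\csm(U)=\cj(U)$ in characteristic~$0$.

The jet $j^1F$ embeds $\cO(E)$ as a subbundle of $\pi^*\cP^1\cL$. Composing
with $\cP^1\cL\to\cL$ gives a nonzero section of $\cO(X-E)$, whose divisor
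we call $B$.

\begin{lemma}\label{jsection}
Formula \eqref{section} holds for $\cj(U)$, with $\cj(U\cap D)$ defined by
$F|_D$.
\end{lemma}

\begin{proof}
The kernel of $\cP^1\cL|_D\to\cP^1(\cL|_D)$ is the conormal line of $D$,
twisted by $\cL$. The fiber of $\cO(E)$ at $y\in\widetilde V$ can lie in
this kernel only if $y\in B$, and each such $y$ imposes $n$ conditions on
$D$. Since $\dim B=n-1$, this does not happen for general $D$. Thus the
singularity subscheme of $F|_D$ pulls back to the restriction of $E$ on
$\pi^{-1}(D)$. No component of $\pi^{-1}(D)$ lies in $E$, so $\pi^{-1}(D)$
maps birationally to the blow-up defining $\cj(U\cap D)$. The statement
follows from the projection formula and $c(TD)=c(TV)/(1+D)$.
\end{proof}

\subsection{}
Let $G$ be a general section of $\cL$, and consider the pencil
$X_t=\{F=tG\}$. Its geometric generic member $X_{\bar\eta}$ is nonsingular.
We let $\sigma(F)\ge0$ be the Swan conductor of $H^{n-1}(X_{\bar\eta})$ at
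$t=0$.

\begin{theorem}\label{pencil}
The number $\sigma(F)$ is independent of $\ell$ and of the general section
$G$, and
$$\int\frac{\csm(U)-\cj(U)}{1+X}=(-1)^n\sigma(F)\quad.$$
\end{theorem}

\begin{proof}
The bundle $Q=\pi^*\cP^1\cL/\cO(E)$ has rank $n$ and is generated by the
jets of sections of $\cL$. For general $G$, the section of $Q$ given by
$j^1G$ therefore vanishes on a finite scheme disjoint from $\pi^{-1}(X)$,
of length $\nu=\int c_n(Q)$. This is the critical scheme of $G/F$ on $U$.
Since $\{G=0\}$ is nonsingular, it is also the critical scheme of $F/G$ on
$W=U\smallsetminus\{G=0\}$. From
$c(Q\otimes\cL^{-1})=c(T^*V)/(1-X+E)$ we get
$$\nu=\int\frac{c(T^*V)}{(1-X)(1-X+E)}=(-1)^n\int\frac{\cj(U)}{1+X}\quad.$$

At a singular point of $X_t$ with $t\ne0,\infty$ we have
$j^1F=t\,j^1G\ne0$, so the point is one of these critical points. Let $q$
be the projection to $\Pbb^1$ of the total space of the pencil. Away from
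$t=0$, the map $q$ is thus smooth except at finitely many points, near
which it is the function $F/G$ on $W$. The space $q^{-1}(\Gbb_m)$ is the
disjoint union of $W$ and $\{F=G=0\}\times\Gbb_m$, so its Euler
characteristic is $\chi(W)$.

Apply \eqref{GOS} to $Rq_*\Qbb_\ell$. There is no ramification at $\infty$.
By the weak Lefschetz theorem and duality, only $H^{n-1}$ can be ramified
at $0$. With Deligne's formula we obtain
$$\chi(W)=(-1)^n(\nu+\sigma(F))\quad.$$
Finally, $\chi(W)=\int\csm(U)/(1+X)$ by \eqref{section}. This proves the
formula and the independence statements.
\end{proof}

Let $V_r\subset V$ be the intersection of $r$ general members of $|\cL|$.
Since $\sum_r X^r/(1+X)^{r+1}=1$, the theorem, \eqref{section} and
Lemma~\ref{jsection} give
\begin{equation}\label{general}
\chi(U)=\int\cj(U)+\sum_{r=0}^{n-1}(-1)^{n-r}\sigma(F|_{V_r})\quad.
\end{equation}

\subsection{}\label{proj}
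From now on $V=\Pbb^n$ and $F$ is a form of degree $d$. On $\widetilde V$
put
$$K=(d-1)H-E\quad,\qquad g_j=\int H^{n-j}K^j\quad.$$
If $p\nmid d$, Euler's relation shows that $Y$ is defined by the partials
of $F$. Then $\widetilde V$ is the graph
$\Gamma\subset\Pbb^n\times\check\Pbb^n$ of the polar map $\nabla F$, the
class $K$ is the hyperplane class of $\check\Pbb^n$, and the $g_j$ are the
numbers used in \cite{A03}. If $p\mid d$, we read \eqref{main} with the
definition of $g_j$ just given.

Fix a general flag $\Pbb^0\subset\cdots\subset\Pbb^n$. Put $e_0=1$,
$\sigma_0=\sigma_{-1}=0$, and for $j\ge1$
$$e_j=(-1)^j\chi(U\cap\Pbb^j\smallsetminus\Pbb^{j-1})\quad,\qquad
\sigma_j=\sigma(F|_{\Pbb^j})\quad.$$

\begin{theorem}\label{corrected}
In every characteristic $p>0$ we have $e_j=g_j+\sigma_j-(d-1)\sigma_{j-1}$,
and
$$i_*\csm(X)=(1+H)^{n+1}-\sum_{j=0}^n
\big(g_j+\sigma_j-(d-1)\sigma_{j-1}\big)(-H)^j(1+H)^{n-j}\quad.$$
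In particular, \eqref{main} holds if and only if all $\sigma_j$ vanish.
\end{theorem}

\begin{proof}
The classes $(-H)^j(1+H)^{n-j}$ form a basis of $A_*\Pbb^n$, and each has
degree $(-1)^j$. Multiplication by $H/(1+H)$ kills the last one and takes
the others to the corresponding basis for $\Pbb^{n-1}$. By \eqref{section}
and Lemma~\ref{jsection}, the coordinates of $\csm(U)$ and $\cj(U)$ in this
basis are therefore unchanged by general hyperplane sections. Taking
degrees shows that the coordinates of $\csm(U)$ are the $e_j$. As
$X-E=H+K$, those of $\cj(U)$ are the $g_j$.

On $\Pbb^j$ we have
$$\int\frac{(-H)^a(1+H)^{j-a}}{1+dH}=(-1)^j(d-1)^{j-a}\quad.$$
So Theorem~\ref{pencil} for $F|_{\Pbb^j}$ says that
$\sum_{a\le j}(d-1)^{j-a}(e_a-g_a)=\sigma_j$. Subtract $d-1$ times the same
identity for $j-1$.
\end{proof}

\subsection{}
When $p\nmid d$ the corrections have a sign.

\begin{prop}\label{positive}
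Assume $p\nmid d$. Let $L$ be a general linear form and
$W=U\smallsetminus\{L=0\}$. Then
$$g_n\le e_n\le\dim H^n_c(W)\quad.$$
Consequently $\sigma_j\ge(d-1)\sigma_{j-1}$ for all $j$. For $d\ge2$,
formula \eqref{main} holds if and only if $\sigma_n=0$.
\end{prop}

\begin{proof}
Let $f=F/L^d:W\to\Gbb_m$. The fiber of $\Gamma$ over $[L]$ is finite of
length $g_n$ and does not meet the preimage of $X$. By Euler's relation it
lies in $W$, and it is the critical scheme of $f$.

Let $\cK=Rf_!\overline\Qbb_\ell[n]$, with perverse cohomology sheaves
$\cK^a$. Since $W$ is affine and nonsingular, $\cK^a=0$ for $a<0$. We claim
that for $a>0$ the sheaf $\cK^a$ becomes constant on the tame cover
$\lambda\mapsto\lambda^{-d}$ of $\Gbb_m$.

To see this, let $M\subset\Abb^{n+1}$ be the nonsingular hypersurface
$F=1$. The pull-back of $f$ to the cover is $L:M\to\Abb^1$, restricted over
$\Gbb_m$. The Fourier transform of the perverse sheaf
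$\overline\Qbb_{\ell,M}[n]$ is perverse. Its restriction to the line
spanned by $L$, shifted by $[-n]$, is the Fourier transform of
$RL_!\overline\Qbb_{\ell,M}[n]$ (\cite{La}, \S\S1.2--1.3). The punctured
line is a general fiber of the map from the punctured dual space to
$\check\Pbb^n$. By generic base change, this shifted restriction is
perverse away from $0$. So for $a\ne0$ the $a$-th perverse cohomology of
$RL_!\overline\Qbb_{\ell,M}[n]$ has Fourier transform supported at $0$, and
is constant. This proves the claim.

Thus the $\cK^a$ with $a>0$ have Euler characteristic $0$ and no vanishing
cycles on $\Gbb_m$, and $e_n=\chi(\Gbb_m,\cK^0)$. As $\cK^0$ is perverse,
every term on the right of \eqref{GOS} for $\cK^0$ is nonnegative. The
vanishing cycles of $f$ at its critical points are direct summands of the
$\Phi_t(\cK)=\Phi_t(\cK^0)$, since these points are isolated in the support
of the vanishing cycles of a compactification of $f$. Deligne's formula now
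gives $e_n\ge g_n$.

A perverse sheaf on $\Gbb_m$ has compactly supported cohomology only in
degrees $0$ and $1$. Hence $H^n_c(W,\overline\Qbb_\ell)=H^0_c(\Gbb_m,\cK^0)$,
and this has dimension at least $e_n$. The remaining statements follow from
Theorem~\ref{corrected}, applied to each $F|_{\Pbb^j}$.
\end{proof}

\section{Vanishing of the correction}\label{vanishing}

\subsection{}\label{root}
Since $\sigma(F)$ does not depend on $\ell$, we may take $\ell$ to be a
primitive root modulo $p$. The $p$-th cyclotomic polynomial is then
irreducible over $\Qbb_\ell$. Wild inertia acts on a
$\Qbb_\ell$-representation $A$ through a finite $p$-group. If it acts
nontrivially, some element $\tau$ acts with order $p$, and
\begin{equation}\label{codim}
\dim A-\dim A^\tau\ge p-1\quad.
\end{equation}
For instance, in any $V$ the sum in \eqref{general} vanishes as soon as
$p-1$ exceeds the middle Betti numbers of $V_1,\dots,V_n$.

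The primitive middle cohomology of a nonsingular hypersurface of degree $d$
in $\Pbb^n$ has dimension
$$b_n=\frac{(d-1)^{n+1}-(-1)^n(d-1)}{d}=N(n,d)-(-1)^n\quad.$$
Note that $N(n,d)=(d-1)^n-(d-1)^{n-1}+\dots+(-1)^n$. For $n\ge2$ and
$d\ge3$ this number increases with $n$ and with $d$, and
\begin{equation}\label{size}
d-1\le(d-1)^{n-1}<N(n,d)<d^n\quad.
\end{equation}

\begin{theorem}\label{tame}
Formula \eqref{main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge2$, $d\ge3$, and $p>N(n,d)$;
\item[(ii)] $d\ge2$, $p\nmid d$, and $p>(d-1)^n-g_n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{size}, $p>d$. By Proposition~\ref{positive} it suffices to
show that $\sigma_n=0$. Suppose not, and let $A$ be the primitive
cohomology of $X_{\bar\eta}$. By \eqref{codim}, $b_n\ge p-1$. For even $n$
this contradicts $p>N(n,d)=b_n+1$.

Let $n$ be odd. Then $p>b_n-1$, and $b_n=(d-1)N(n-1,d)$ is composite. So
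$b_n=p-1$. Choose the primitive root $\ell$ with $\ell\equiv1\pmod{4d}$.
The eigenvalues of $\tau$ on $A$ are the primitive $p$-th roots of unity,
so $\det(\tau-\tau^{-1})=p$. Also, $\tau$ preserves the symmetric
cup-product form on $A$. The discriminant of this form is $\pm d$ modulo
squares: lift to characteristic~$0$, where the integral middle cohomology
is unimodular and the class of a linear section has square $d$. The form
$\langle(\tau-\tau^{-1})x,y\rangle$ is alternating, so its determinant
$\pm dp$ is a square in $\Qbb_\ell$. But by quadratic reciprocity $-1$ and
$d$ are squares in $\Qbb_\ell$, and $p$ is not.

(ii) The classes $H$ and $K$ are nef, so
$(d-1)g_{j-1}-g_j=\int H^{n-j}K^{j-1}E\ge0$. Therefore $(d-1)^j-g_j$ is
nondecreasing in $j$, and the hypothesis passes to general linear sections.
If \eqref{main} fails, we may thus assume $\sigma_{n-1}=0<\sigma_n$. Then
$g_n<e_n$, and we reach a contradiction by proving
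\begin{equation}\label{drop}
e_n\le(d-1)^n-(p-1)\quad.
\end{equation}
If $n=1$, then $F$ has a root whose multiplicity is divisible by $p$. It
has $e_1+1$ distinct roots, and \eqref{drop} follows.

For $n\ge2$ we use a semicontinuity argument of Katz \cite{Ka}. Let
$\Abb^n$ be the complement of a general hyperplane. The sets
$W_t=\Abb^n\smallsetminus X_t$, $t\in\Abb^1$, form a family with
nonsingular affine total space $\mathcal W$ of dimension $n+1$. By Artin
vanishing, $H^a_c(W_t)=0$ for $a<n$, and $H^n_c(\mathcal W)=0$. By the
Leray spectral sequence, the sheaf with stalks $H^n_c(W_t)$ has no section
with finite support. So $H^n_c(W_0)$ injects into the inertia invariants of
$$A=H^n_c(W_{\bar\eta})=H^{n-1}_c(X_{\bar\eta}\cap\Abb^n)\quad.$$
This space is an extension of the primitive cohomology of $X_{\bar\eta}$ by
that of its nonsingular section at infinity. Its dimension is therefore
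$b_n+b_{n-1}=(d-1)^n$, and wild inertia acts nontrivially on it. Now
\eqref{drop} follows from \eqref{codim} and Proposition~\ref{positive}.
\end{proof}

If $p>d$, formula \eqref{main} also holds for $n=1$ and for $d\le2$. Indeed,
the relevant $b_j$ are then smaller than $p-1$.

\subsection{}
Let $S\subset\Pbb^n$, $n\ge2$, be any scheme, defined by forms
$F_1,\dots,F_r$. The algorithm of \cite{A03}, \S2.6, applies \eqref{main}
to the products of the $F_a$ and then uses inclusion-exclusion, which
remains valid by the additivity of $\csm$. So in characteristic $p$ it
returns the class of $S$, and its $\ell$-adic Euler characteristic,
\begin{itemize}
\item for all such $S$, if $p>N(n,D)$, where $D=\sum\deg F_a\ge3$;
\item for a given $S$, if each product of degree at least $2$ passes
test~(ii).
\end{itemize}

\section{The characteristic cycle}\label{cc}

\subsection{}
Assume $p\nmid d$. Let $I\subset\Pbb^n\times\check\Pbb^n$ be the incidence
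variety, identified with both $\Pbb(T^*\Pbb^n)$ and
$\Pbb(T^*\check\Pbb^n)$. We compare two effective cycles of dimension $n-1$
on $I$.

The first, $\cC$, is the projectivization of $(-1)^{n-1}CC(X)$, or
equivalently of $(-1)^nCC(U)$. It is effective because the extension by
zero of $\Fbb_\ell[n]$ from $U$ is perverse (\cite{Sa}, Proposition~5.14).
The second is $\cG=[\Gamma\cap I]$. By Euler's relation, $\Gamma\cap I$ is
the divisor $B$.

Let $P\subset\Pbb^n$ be a general linear subspace. The cycles attached to
$F|_P$ are obtained by intersecting $\cC$ and $\cG$ with
$P\times\check\Pbb^n$ and pushing forward along
$(x,\xi)\mapsto(x,\xi|_P)$. This follows from the proofs of
\eqref{section} and Lemma~\ref{jsection}.

\begin{theorem}\label{cycle}
If $n\ge2$, $d\ge3$ and $p>N(n,d)$, then $\cC=\cG$.
\end{theorem}

The recipe of \S\ref{def}, applied to $CC(X)$, defines a class in $A_*X$.
The theorem identifies this class with
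$c(T\Pbb^n)\cap\pi_*([B]/(1+X-E))$. So the formula of \cite{A99} holds in
the same range before push-forward to $\Pbb^n$.

\subsection{}
For a subvariety $\Delta\subset\check\Pbb^n$, let $\Con(\Delta)\subset I$
be its conormal variety. We first treat the components lying over divisors.

\begin{lemma}\label{divisor}
Assume the hypotheses of Theorem~\ref{cycle}, or else $n=1$ and $p>d$. For
every irreducible divisor $\Delta\subset\check\Pbb^n$, the parts of $\cC$
and $\cG$ dominating $\Delta$ are the same multiple of $\Con(\Delta)$.
\end{lemma}

\begin{proof}
For $n=1$ both cycles are $[X_{\rm red}]$. Let $n\ge2$. Denote by
$c_\Delta$ and $r_\Delta$ the multiplicities of $\Delta$ in the
push-forwards of $\cC$ and $\cG$ to $\check\Pbb^n$. Take a general line
$\Lambda=\{[L_0+tL_1]\}$ through a general point $[L_0]$ of $\Delta$, and
let $H_0=\{L_0=0\}$. Formula \eqref{main} holds for $F$ and for $F|_{H_0}$,
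so we may put
$$m_\Delta=e_{n-1}(F)-e_{n-1}(F|_{H_0})=g_{n-1}(F)-g_{n-1}(F|_{H_0})\quad.$$
By \eqref{size}, $m_\Delta\le g_{n-1}\le(d-1)^{n-1}<p$.

{\em Step 1: $m_\Delta\le c_\Delta$.} Let $\cR$ be the Radon transform,
whose stalk at a hyperplane $H'$ is $R\Gamma_c(U\cap H',\Fbb_\ell)$. Up to
a shift and constant complexes it is perverse, and its projectivized
characteristic cycle is $\pm\cC$ (\cite{Be}; \cite{Sa}, \S7). Hence the
vanishing cycles of $\cR|_\Lambda$ at $t=0$ lie in degree $n-1$, and this
group has total dimension $c_\Delta$. Its dimension is
$(-1)^{n-1}(\chi(U\cap H')-\chi(U\cap H_0))$, for general $H'$. This equals
$m_\Delta$, since a general hyperplane of $H_0$ is a general subspace of
codimension $2$ of $\Pbb^n$. So $m_\Delta\le c_\Delta$.

If equality holds, then $\cR|_\Lambda$ is tame at $t=0$. The total
dimension along $\Delta$ is computed on a general transversal curve
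(\cite{Sw}, Corollary~3.9), so $\cR$ is tame at the generic point of
$\Delta$. The part of $\cC$ dominating $\Delta$ is then
$c_\Delta\Con(\Delta)$.

{\em Step 2: $r_\Delta\le m_\Delta$.} Let $C$ be the preimage of $\Lambda$
in $\Gamma$. It is a curve with no component over $X$, and its degree in
$\Pbb^n$ is $g_{n-1}(F)$. The part of $C\cap H_0$ lying over $U$ is a
general fiber of the polar map of $F|_{H_0}$. So it is finite of length
$g_{n-1}(F|_{H_0})$, and $m_\Delta$ is the part of $C\cdot H_0$ lying over
$X$. On the other hand, $r_\Delta$ is the part of $C\cdot B$ lying over
$[L_0]$. We compare the two on each branch of $C$.

Let $y$ be a point of the normalization of a component of $C$, lying over
$B$ and over $[L_0]$. Its image in $\Pbb^n$ is on $X\cap H_0$. The fiber of
$B$ over $[L_0]$ is finite and $L_1$ is general, so $L_1$ does not vanish
there. Put $u=L_0/L_1$ and $f=F/L_1^d$. Near $y$, the divisors $H_0$ and
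$B$ have equations $u$ and $u+t$. On the curve, in the chart $L_1=1$, we
have $\nabla F=\rho\,(L_0+tL_1)$ for a rational function $\rho$. Hence
$\dd f=\rho\,\dd u$, and $d\cdot f=\rho\,(u+t)$ by Euler's relation.
Therefore
$$d\cdot\dd u=(u+t)\,\frac{\dd f}{f}\quad.$$
Since $0<\ord_yu\le g_{n-1}<p$, the left side has order $\ord_yu-1$. Since
$\dd f/f$ has at most a simple pole, $\ord_y(u+t)\le\ord_yu$. Summing over
all such $y$, with the multiplicities of the components of $C$, gives
$r_\Delta\le m_\Delta$.

{\em Step 3: equality.} We have
$$\sum_\Delta r_\Delta\deg\Delta=\int K^{n-1}(H+K)=g_{n-1}+g_n\quad.$$
The Grothendieck-Ogg-Shafarevich formula for $\cR$ on a general line gives
$$\chi(U)+\chi(U\cap\Pbb^{n-2})
=2\chi(U\cap\Pbb^{n-1})+(-1)^n\sum_\Delta c_\Delta\deg\Delta\quad,$$
that is, $\sum c_\Delta\deg\Delta=e_{n-1}+e_n$. The two sums agree by
Theorem~\ref{tame}. So $r_\Delta=m_\Delta=c_\Delta$ for every $\Delta$.

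{\em Step 4: the components of $\cG$.} Let $Z'$ be a prime divisor of the
normalization of $\Gamma$, lying over a component $Z$ of $\cG$ that
dominates $\Delta$. The degree of $Z'\to\Delta$ is at most $r_\Delta<p$, so
this map is separable. Near a general point of $Z'$, represent the two
projections by vectors $(z_a)$ and $(\xi_a)$ of regular functions, and put
$h=\sum\xi_az_a$. As in Step~2,
$$d\cdot\sum\xi_a\,\dd z_a=h\,\frac{\dd F(z)}{F(z)}\quad.$$
Now $h$ vanishes on $Z'$, and $\dd F/F$ has at most a logarithmic pole
along $Z'$. So the right side pulls back to zero on $Z'$, as does $\dd h$.
Hence $\sum z_a\,\dd\xi_a=0$ on $Z'$. By separability, the hyperplane $z$
is tangent to $\Delta$ at $\xi$. Thus $Z=\Con(\Delta)$, and its
multiplicity in $\cG$ is $r_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycle}]
Let $Z$ be a component of $\cC$ or $\cG$, with image
$\Delta\subset\check\Pbb^n$ of dimension $j-1$. Let $P\subset\Pbb^n$ be a
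general $\Pbb^j$. The projection to $\check P$ maps $\Delta$ birationally
onto a divisor $\overline\Delta$.

The general fiber of $Z\to\Delta$ has dimension $n-j$, so it meets every
$\Pbb^j$. The irreducible variety $\{((x,\xi),P):(x,\xi)\in Z,\ x\in P\}$
therefore maps onto the product of $\Delta$ and the Grassmannian, which has
the same dimension. It follows that, for general $P$, every component of
$Z\cap(P\times\check\Pbb^n)$ dominates $\Delta$. By Lemma~\ref{divisor} for
$F|_P$, each such component maps onto $\Con(\overline\Delta)$. So at its
general point $(x,\xi)$, the hyperplane $x$ is tangent to $\Delta$ at
$\xi$. As $P$ varies these points are dense in $Z$, and we conclude that
$Z=\Con(\Delta)$.

Suppose $\cC-\cG\ne0$. Let $j-1$ be the largest dimension of a $\Delta$
such that $\Con(\Delta)$ occurs in this difference, and restrict to a
general $P\cong\Pbb^j$. The $\Delta$ of smaller dimension give no divisor
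in $\check P$. Those of dimension $j-1$ give distinct divisors, with
nonzero coefficients. This contradicts Lemma~\ref{divisor} for $F|_P$.
\end{proof}

\section{Sharpness of the bound}\label{sharpness}

\subsection{}
Let $p$ be odd and $n\ge2$. We say that $X$ has an $A_{p-1}$ point if, in
\'etale local coordinates at that point, it has equation
$y_1^2+\dots+y_{n-1}^2+h(x)$, with $h$ of order exactly $p$.

\begin{lemma}\label{wild}
If $X$ has an $A_{p-1}$ point, then $\sigma_n>0$.
\end{lemma}

\begin{proof}
For general $G$, the function $F/G$ is a unit times the given equation, and
its critical point is isolated. Its partials with respect to the $y_a$
define a nonsingular curve, on which $y_a=O(x^p)$. By the Morse lemma with
parameters, $F/G=\sum y_a'^2+h_1(x)$, with $h_1$ of order $p$ and
$h_1'\ne0$. The function $h_1$ defines a separable, totally ramified
extension of degree $p$, so its vanishing cycles have positive Swan
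conductor.

Adding squares does not change this conductor. Indeed, by the
Thom-Sebastiani theorem of \cite{Fu}, the local Fourier transform of the
vanishing cycles of a sum of functions in separate variables is the tensor
product of the transforms for the summands. The transform preserves Swan
conductors, and for $y^2$ it is tame of rank one (\cite{La}, \S2.4).

So the vanishing cycles of the pencil at our point are wild. They are a
direct summand of the global vanishing cycles at $t=0$. Hence the
cohomology of $X_{\bar\eta}$ is wild.
\end{proof}

\begin{lemma}\label{simplex}
Let $a_0,\dots,a_n\in\Zbb^n$ be such that the $a_j-a_0$ span a sublattice
of odd prime index $p$. Let $(c_j)\in\Fbb_p^{n+1}$ be a nonzero solution of
$\sum c_j=0$, $\sum c_ja_j=0$. If no $c_j$ is zero, then the hypersurface
defined by $f=\sum c_ju^{a_j}$ has an $A_{p-1}$ point at $u=(1,\dots,1)$.
\end{lemma}

\begin{proof}
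We may assume that $a_0=0$ and, after a monomial change of coordinates,
that the sublattice is $\Zbb^{n-1}\oplus p\Zbb$. Then
$f=\phi(u_1,\dots,u_{n-1},u_n^p)$. The function $\phi$ is nonconstant and
affine-linear in another system of monomial coordinates, so $\dd\phi$
vanishes nowhere. The relations say that $f$ and $\dd f$ vanish at
$(1,\dots,1)$. At this point the first $n-1$ partials of $\phi$ are
therefore zero, and the last one is not.

The Hessian in the first $n-1$ variables is the form
$\sum c_j\langle a_j,v\rangle^2$, for $v\in k^{n-1}$. The form
$\sum c_jw_j^2$ on $k^{n+1}$ is nondegenerate, and $\mathbf 1=(1,\dots,1)$
is isotropic. The map $v\mapsto(\langle a_j,v\rangle)_j$ takes $k^{n-1}$ to
$\mathbf 1^\perp/\mathbf 1$. It is injective, because $a_0=0$ and the $a_j$
project to generators of $\Zbb^{n-1}$, so it is an isomorphism. Thus the
Hessian is nondegenerate. The Morse lemma with parameters, applied to
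$\phi$, gives $f=\sum y_a^2+h_0((u_n-1)^p)$, with $h_0$ of order $1$.
\end{proof}

\subsection{}
It remains to find simplices of volume $p$ in small degree.

\begin{theorem}\label{sharp}
Let $n\ge2$. Formula \eqref{main} fails for some hypersurface of degree $d$
in $\Pbb^n$
\begin{itemize}
\item[(i)] if $d\ge3$ and $p=N(n,d)$;
\item[(ii)] if $\epsilon>0$, $d\ge d_0(n,\epsilon)$, and
$p\le(1-\epsilon)d^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take the Klein form $F=\sum c_jz_j^{d-1}z_{j+1}$, with indices modulo
$n+1$. Its matrix of exponents has determinant $(d-1)^{n+1}+(-1)^n=dp$. So
after dehomogenizing, the differences of the exponents span a lattice of
index $p$. A nonzero relation as in Lemma~\ref{simplex} satisfies
$c_{j-1}=(1-d)c_j$ for all $j$, so it has no zero entry. Now apply
Lemmas~\ref{simplex} and~\ref{wild}.

(ii) If $p\le d$, the form $z_0^pz_1^{d-p}$ has $\sigma_1>0$. So we may
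assume that $p$ is large. Put $m=p^{1/n}$, and fix a small $\eta>0$.

We need the following fact. Fix $r\ge2$ and $c>0$. If $m$ is large and
$cm^r\le M\le m^r$, then there is an integer $x\in[m,(1+\eta)m]$ such that
$M/x$ has fractional part less than $\eta$. Indeed, for a fixed integer
$h\ne0$, the $r$-th derivative of $hM/x$ has order of magnitude $1/m$ on
this interval. Van der Corput's estimates (\cite{Ti}, Theorems~5.9
and~5.13) give $\sum_x\exp(2\pi\sqrt{-1}\,hM/x)=o(m)$, uniformly in $M$.
The fractional parts are then equidistributed, by Weyl's criterion.

Start from $M_n=p$, and apply this fact for $r=n,\dots,2$. We obtain
integers with
$$M_r=x_rM_{r-1}+\rho_r\quad,\qquad m\le x_r\le(1+\eta)m\quad,\qquad
0\le\rho_r<\eta x_r\quad.$$
At each stage $M_{r-1}$ lies between a fixed positive multiple of $m^{r-1}$
and $m^{r-1}$. Put $x_1=M_1\le m$. In terms of the standard basis
$\mathbf e_r$ of $\Zbb^n$, let
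$$v_1=x_1\mathbf e_1+\sum_{r\ge2}\rho_r\mathbf e_r\quad,\qquad
v_r=x_r\mathbf e_r-\mathbf e_{r-1}\quad(r\ge2)\quad.$$
The quotient of $\Zbb^n$ by $v_2,\dots,v_n$ is $\Zbb$, with $\mathbf e_r$
mapping to $x_{r+1}\cdots x_n$. The vector $v_1$ maps to $p$. So the $v_r$
span a lattice of index $p$.

Let $a_0=(1,\dots,1)$ and $a_r=a_0+v_r$. These vectors have nonnegative
entries, with sum at most $d'=n+(1+2n\eta)m$. Since
$m\le(1-\epsilon)^{1/n}d$, we have $d'\le d$ for small $\eta$ and large
$p$. For large $p$ we also have $d'^{\,n-1}<p$.

Suppose the relation $(c_j)$ had a zero entry. Then $n$ of the points $a_j$
would be affinely dependent modulo $p$, and $p$ would divide all maximal
minors of the matrix of their differences. But one of these minors is
nonzero, and its absolute value is at most $d'^{\,n-1}$. So
Lemma~\ref{simplex} applies. Homogenize $\sum c_ju^{a_j}$ in degree $d$,
and use Lemma~\ref{wild}.
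\end{proof}

\section{Examples}\label{examples}

\begin{example}[Small degrees]
The numbers
$$N(2,4)=7,\quad N(2,5)=13,\quad N(3,3)=5,\quad N(4,3)=11,\quad N(4,4)=61$$
are prime. Each is therefore exactly the largest characteristic in which
\eqref{main} can fail for the given $n$ and $d$. In characteristic $32003$,
the formula holds for all plane curves of degree at most $180$, and for all
hypersurfaces in $\Pbb^4$ of degree at most $14$.
\end{example}

\begin{example}[The Klein quartic]
Let $p=7$ and $F=z_0^3z_1+2z_1^3z_2+4z_2^3z_0$. The only singularity is an
$A_6$ point at $(1:1:1)$, where $Y$ is curvilinear of length $7$. So
$(g_0,g_1,g_2)=(1,3,2)$, and the right side of \eqref{main} is $4H+3H^2$.

The curve consists of the three coordinate points and a curve in the torus.
A purely inseparable isogeny maps the latter onto a line with three points
removed. Hence $\chi(X)=2$ and $i_*\csm(X)=4H+2H^2$. This is
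Theorem~\ref{corrected}, with $\sigma_1=0$ and $\sigma_2=1$.
\end{example}

\begin{example}[Two curves with the same jacobian ideal]
Let $p$ be odd. For $a=0,1$ consider
$$F_a=x^{p+1}+y^{p+1}+y^2z^{p-1}+a\,x^pz\quad.$$
Both forms have jacobian ideal $(x^p,\ y^p+2yz^{p-1},\ y^2z^{p-2})$, and
both curves are singular only at $(0:0:1)$. For $a=0$ this point has two
branches and $\delta=(p+1)/2$. For $a=1$ it has one branch and
$\delta=(p-1)/2$. The Euler characteristics are $2+2p-p^2$ and $1+2p-p^2$,
respectively.

So no formula depending only on the degree and the jacobian ideal computes
$\csm(X)$ in all characteristics. Here $(d-1)^2-g_2=p$, which shows that
the inequality in Theorem~\ref{tame}(ii) is also sharp.
\end{example}

\begin{thebibliography}{PZZ}

\bibitem[A99]{A99} P.~Aluffi, {\em Chern classes for singular
hypersurfaces}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[A03]{A03} P.~Aluffi, {\em Computing characteristic classes of
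projective schemes}, J. Symbolic Comput. 35 (2003).

\bibitem[A13]{A13} P.~Aluffi, {\em Euler characteristics of general linear
sections and polynomial Chern classes}, arXiv:1207.6638.

\bibitem[A19]{A19} P.~Aluffi, {\em The Chern-Schwartz-MacPherson class of
an embeddable scheme}, Forum Math. Sigma 7 (2019).

\bibitem[A26]{A26} P.~Aluffi, {\em The characteristic cycle of an embedded
scheme}, arXiv:2612.49774.

\bibitem[AC]{AC} P.~Aluffi and F.~Cukierman, {\em Multiplicities of
discriminants}, Manuscripta Math. 78 (1993).

\bibitem[Be]{Be} A.~Beilinson, {\em Constructible sheaves are holonomic},
Selecta Math. 22 (2016).

\bibitem[BC]{BC} R.~Bignalet-Cazalet, {\em Torsion of a finite base locus},
arXiv:1806.00856.

\bibitem[De]{De} P.~Deligne, {\em La formule de Milnor}, SGA~7~II,
Expos\'e~XVI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, {\em Hypersurface complements,
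Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math.
158 (2003).

\bibitem[Er]{Er} D.~Eriksson, {\em Discriminants and Artin conductors},
arXiv:1106.3096.

\bibitem[Fu]{Fu} L.~Fu, {\em A Thom-Sebastiani theorem in characteristic
$p$}, Math. Res. Lett. 21 (2014).

\bibitem[GL]{GL} V.~Gonz\'alez-Aguilera and A.~Liendo, {\em On the order of
an automorphism of a smooth hypersurface}, Israel J. Math. 197 (2013).

\bibitem[Huh]{Huh} J.~Huh, {\em Milnor numbers of projective hypersurfaces
and the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Ka]{Ka} N.~Katz, {\em A semicontinuity result for monodromy under
degeneration}, Forum Math. 15 (2003).

\bibitem[La]{La} G.~Laumon, {\em Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65
(1987).

\bibitem[Ng]{Ng} H.~D.~Nguyen, {\em Invariants of plane curve singularities
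and Pl\"ucker formulas in positive characteristic}, Ann. Inst. Fourier 66
(2016).

\bibitem[PZZ]{PZZ} X.~Pan, D.~Zhang and X.~Zhang, {\em Asymptotic Betti
bounds for hypersurfaces in a singular variety}, arXiv:2601.20179.

\bibitem[PP]{PP} A.~Parusi\'nski and P.~Pragacz, {\em Characteristic
classes of hypersurfaces and characteristic cycles}, J. Algebraic Geom. 10
(2001).

\bibitem[Sa1]{Sa} T.~Saito, {\em The characteristic cycle and the singular
support of a constructible sheaf}, Invent. Math. 207 (2017).

\bibitem[Sa2]{Sw} T.~Saito, {\em Wild ramification and the cotangent
bundle}, J. Algebraic Geom. 26 (2017).

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, {\em Good reduction of abelian
varieties}, Ann. of Math. 88 (1968).

\bibitem[Ti]{Ti} E.~C.~Titchmarsh, {\em The theory of the Riemann
zeta-function}, second edition, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
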